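# A declumping approach to twin subtrees in random trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two fringe subtrees of a rooted tree are twins if they have the same number of vertices of each out-degree. We determine the limit law of the size of the largest twins in a size-conditioned critical Galton–Watson tree, for every non-degenerate offspring distribution with a finite third moment. For uniform Cayley trees the fluctuations are Gumbel, and the leading term confirms a conjecture of Bóna, Costin and Pittel. For bounded degrees the limits are Fréchet laws, at scale $n/\sqrt{\log n}$ in the case of full binary trees.

## 1. Introduction

### 1.1. Repetitions in random trees: background and summary of results

The *fringe subtree* $t_v$ of a rooted tree $t$ consists of the vertex $v$ and its descendants. Small fringe subtrees of random trees are well understood: in a conditioned Galton–Watson tree, each possible shape occurs a linear number of times [2], with Gaussian fluctuations [12].

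Another line of work concerns large fringe subtrees and coincidences between them. Distinct and repeated fringe subtrees are counted in [10, 14, 15], and Poisson limits for rare ones are obtained in [8]. For trees with given degrees, fringe subtrees with prescribed degree counts are studied in [6]. The largest common subtree of two independent trees is the subject of [3].

Bóna, Costin and Pittel [7] call the fringe subtrees at two distinct vertices *twins* if they have the same number of vertices of out-degree $j$ for every $j$. Let $\mathbf L_n$ be the largest size of twins in a uniform rooted Cayley tree with $n$ vertices. For small fixed $\delta>0$, they prove that with high probability
$$\mathbf L_n\le\exp\big((2+\delta)\sqrt{\log n\,\log\log n}\big).$$
They also prove that the expected number of twins diverges at the size obtained by replacing $2+\delta$ with $2-\delta$. They conjecture that $\log \mathbf L_n/\sqrt{\log n\log\log n}$ tends to $2$ in probability. To our knowledge the lower bound has remained open, and no limit law for $\mathbf L_n$ was known.

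This paper has two main contributions.

- We prove the conjecture. We also locate $\mathbf L_n$ itself up to a factor $1+o(1)$ and identify its fluctuations.
- We find the limit law for all non-degenerate critical offspring distributions with a finite third moment. There are three regimes, according to the number of allowed out-degrees.

### 1.2. Profiles and conditioned Galton–Watson trees

The *profile* of a tree $t$ is the sequence $r(t)=(r_j)_{j\ge0}$, where $r_j$ counts the vertices of out-degree $j$. Twins have equal profiles, hence equal sizes, so they are disjoint.

We fix a random non-negative integer $\xi$, write $p_j=\mathbb P(\xi=j)$, and assume throughout that
$$\mathbb E[\xi]=1,\qquad \sigma^2:=\operatorname{Var}(\xi)>0,\qquad \mathbb E[\xi^3]<\infty. \tag{1}$$
Let $s\in\{2,3,\dots,\infty\}$ be the cardinality of the support of $\xi$, and let $h$ be the greatest common divisor of the support.

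Let $\mathbf T$ be a $\xi$-Galton–Watson tree, and let $\mathbf T_n$ be $\mathbf T$ conditioned to have $n$ vertices, where $n\equiv1\pmod h$. From now on $\mathbf L_n$ is the largest size of twins in $\mathbf T_n$, or $0$ if there are none. Cayley trees correspond to $p_j=e^{-1}/j!$.

Our results involve the functions
$$\varphi(x)=\sum_{a\ge0}\Big(e^{-x}\frac{x^a}{a!}\Big)^2,\qquad \Phi(x)=\prod_{j\ge0}\varphi(p_jx),$$
$$H(x)=\int_x^\infty\frac{\Phi(y)}{y^2}\,dy,\qquad D(x)=-\frac{x\Phi'(x)}{\Phi(x)}.$$
We also need the probability $g_m$ that two independent samples of $m$ copies of $\xi$ both have sum $m$ and are rearrangements of each other. We set
$$G_k=\sum_{m=0}^k g_m .$$
We shall see that $G_\infty<\infty$ exactly when $s\ge3$. In that case, let $b_n$ be the unique positive solution of
$$n^2H(b_n)=\sigma G_\infty. \tag{2}$$

### 1.3. Gumbel fluctuations in Cayley trees

**Theorem 1.1.** *For the uniform rooted Cayley tree with $n$ vertices,*
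$$\frac{\log\mathbf L_n}{\sqrt{\log n\,\log\log n}}\longrightarrow2\qquad\text{in probability}.$$
*More precisely, for every real $y$,*
$$\mathbb P\left(2\sqrt{\frac{\log n}{\log\log n}}\,\Big(\frac{\mathbf L_n}{b_n}-1\Big)\le y\right)\longrightarrow\exp(-e^{-y}),$$
*and the sequence defined by (2) satisfies*
$$(\log b_n)^2=4\log n\,\big(\log\log n-\log\log\log n+\log16-3+o(1)\big).$$

### 1.4. General offspring distributions: one formula and three regimes

A single approximation covers all offspring distributions.

**Theorem 1.2.** *Under assumption (1),*
$$\sup_{k\ge1}\left|\mathbb P(\mathbf L_n\le k)-\exp\Big(-\frac{n^2H(k)}{\sigma G_k}\Big)\right|\longrightarrow0 .$$

The limit laws follow from it.

**Theorem 1.3.** *Assume (1).*

1. *If $s=\infty$, then $D(b_n)\to\infty$ and, for every real $y$,*
$$\mathbb P\Big(D(b_n)\big(\mathbf L_n/b_n-1\big)\le y\Big)\longrightarrow\exp(-e^{-y}).$$
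2. *If $3\le s<\infty$, then for every $y>0$,*
$$\mathbb P\big(\mathbf L_n\le y\,n^{4/(s+2)}\big)\longrightarrow\exp\big(-\kappa\,y^{-(s+2)/2}\big),\qquad \kappa=\frac{2}{(s+2)\sigma G_\infty}\prod_{j:\,p_j>0}(4\pi p_j)^{-1/2}.$$
3. *If $s=2$, then for every $y>0$,*
$$\mathbb P\Big(\mathbf L_n\le \frac{y\,n}{\sqrt{\log n}}\Big)\longrightarrow\exp\Big(-\frac1{4y^2}\Big).$$

Uniform plane trees belong to the first regime. Uniform unary-binary trees belong to the second, with scale $n^{4/5}$. The third consists of the uniform full $h$-ary trees, in which twins are simply fringe subtrees of equal size.

### 1.5. Method of proof

Twins occur in clumps. For example, if the roots of two twins are both only children, then their parents also carry twins. We therefore count the pairs of twins that are *minimal* among those of size greater than $k$. Removing clumps before applying the Chen–Stein method is a standard strategy in sequence matching [4, 5].

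Every pair of twins of size greater than $k$ is obtained by inserting a minimal pair into two trees with a hole, and these two trees have equal profiles. At most one such representation adds $k$ or fewer vertices on each side. This yields sharp bounds on the total probability of minimal pairs, without any description of them. The argument is a tree version of the decompositions by first or last visit used for random walks [9, 13].

The probability that two independent trees have the same profile is computed by a two-dimensional local limit theorem. The product of Bessel series behind this computation already appears, for Cayley trees, in [7].

Finally, Poisson approximation requires that no single fringe subtree be likely to take part in many minimal pairs. This is easy when $s\ge3$. When $s=2$, we use a lower bound on a random Green function, following an idea from Lawler's work on intersections of four-dimensional random walks [13].

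### 1.6. The meaning of $G_k$ and the role of the moment assumption

The quantity $G_k$ plays the role of the mean size of a clump. For Cayley trees,
$$G_\infty=1+e^{-2}+2e^{-4}+\tfrac{41}{4}e^{-6}+\cdots,$$
and clumping shifts the Gumbel law by $\log G_\infty$. When $s=2$, $G_k$ grows logarithmically. Clumping then changes the order of $\mathbf L_n$ from the value $n$ suggested by the first moment to $n/\sqrt{\log n}$.

The third moment is used only in the estimates of Section 3. We make no claim about distributions without it.

### 1.7. Outline and notation

Section 2 introduces minimal pairs, and Section 3 contains the enumerative estimates. Section 4 proves a Poisson approximation for pairs of fringe subtrees. The theorems are proved in Section 5.

The size $|t|$ of a tree is its number of vertices. The letters $c,C$ denote positive constants that may change from line to line. They depend only on the law of $\xi$ unless stated otherwise.

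Let $\xi_1,\xi_2,\dots$ be independent copies of $\xi$, and put $S_m=\sum_{i\le m}(\xi_i-1)$. We use the classical local limit theorem: as $m\to\infty$,
$$\mathbb P(S_m=z)=\frac{h}{\sigma\sqrt{2\pi m}}\Big(e^{-z^2/(2\sigma^2m)}+o(1)\Big), \tag{3}$$
uniformly in $z\equiv-m\pmod h$. Other values of $z$ have probability zero.

## 2. Trees, contexts and minimal pairs

The goal of this section is Proposition 2.4, which compares minimal pairs with all pairs of equal profile.

### 2.1. Codes and weights

Our trees are finite rooted plane trees with out-degrees in the support of $\xi$. The *weight* of $t$ is $w(t)=\mathbb P(\mathbf T=t)$, the product of the numbers $p_j$ over the out-degrees $j$ of its vertices. The *code* of $t$ lists these out-degrees in depth-first order.

We use three standard facts [11].

- No code is a proper prefix of another.
- The code of $t_v$ is a block of the code of $t$, starting at $v$.
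- If $m$ non-negative integers have sum $m-1$, then exactly one of their $m$ cyclic shifts is a code. This is the cycle lemma.

For a finitely supported sequence $r$ of non-negative integers, put
$$|r|=\sum_jr_j,\qquad e(r)=\sum_j(j-1)r_j,\qquad M(r)=|r|!\prod_j\frac{p_j^{r_j}}{r_j!}.$$
The profile of a tree satisfies $e(r)=-1$. By the cycle lemma, such a profile is shared by $(|r|-1)!/\prod_jr_j!$ plane trees. Together with (3), this gives
$$\mathbb P(r(\mathbf T)=r)=\frac{M(r)}{|r|},\qquad \mathbb P(|\mathbf T|=m)=\frac{\mathbb P(S_m=-1)}{m}\le Cm^{-3/2}. \tag{4}$$

### 2.2. Contexts

A *context* $\gamma$ is a tree with a distinguished leaf, called its *hole*. The hole is ignored in the size $|\gamma|$, the weight $w(\gamma)$ and the profile $r(\gamma)$. Replacing the hole by a tree $t$ produces a tree $\gamma[t]$.

Under this operation sizes and profiles add, and weights multiply. Pairs $(\gamma,t)$ correspond bijectively to trees with a marked vertex.

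**Lemma 2.1.** *The contexts of size $m$ have total weight $u_m:=\mathbb P(S_m=0)$. Moreover,*
$$\sum_{|\gamma|=m,\ r(\gamma')=r(\gamma)}w(\gamma)w(\gamma')=\sum_{|r|=m,\ e(r)=0}M(r)^2=g_m .$$

*Proof.* The profile $r$ of a context satisfies $e(r)=0$. If $|r|=m$, then the underlying tree can be chosen in
$$\frac{m!}{(r_0+1)!\prod_{j\ge1}r_j!}$$
ways, and its hole in $r_0+1$ ways. Hence the contexts of profile $r$ have total weight $M(r)$. This is also the probability that each value $j$ occurs $r_j$ times among $\xi_1,\dots,\xi_m$. Both assertions follow. ∎

In particular, (3) gives, for $K\ge1$,
$$\sum_{|\gamma|\le K}w(\gamma)\le C\sqrt K. \tag{5}$$

### 2.3. Minimal pairs

An ordered pair $(t,t')$ of trees is *matched* if $r(t)=r(t')$. Its size is then $|t|$. For a set $\mathcal E$ of ordered pairs, write
$$w(\mathcal E)=\sum_{(t,t')\in\mathcal E}w(t)w(t').$$
Let $q_m$ be the total weight of matched pairs of size $m$, and put $\Lambda(k)=\sum_{m>k}q_m$.

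**Definition 2.2.** A matched pair $(t,t')$ of size greater than $k$ is *$k$-minimal* if the only vertices $u\in t$ and $v\in t'$ for which $(t_u,t'_v)$ is matched and has size greater than $k$ are the two roots. We write $\mathcal M_k$ for the set of these pairs, and $\mathcal M_{k,K}$ for those of size at most $K$.

**Lemma 2.3.** *Every matched pair $(\tau,\tau')$ of size greater than $k$ can be written as*
$$(\tau,\tau')=(\gamma[t],\gamma'[t']),\qquad (t,t')\in\mathcal M_k,\quad r(\gamma)=r(\gamma').$$
*At most one such representation has $|\gamma|\le k$.*

*Proof.* Among the matched pairs $(\tau_u,\tau'_v)$ of size greater than $k$, choose one of least size. It is $k$-minimal, and the two remaining contexts have equal profiles by subtraction.

Now suppose that $(u,v)$ and $(u',v')$ both give representations with contexts of size at most $k$. The subtree $\tau_u$ misses at most $k$ vertices of $\tau$, whereas $\tau_{u'}$ has more than $k$ vertices. These fringe subtrees therefore meet, so one contains the other. The same holds for $\tau'_v$ and $\tau'_{v'}$.

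Assume without loss of generality that $|\tau_u|\le|\tau_{u'}|$. Then $\tau_u\subseteq\tau_{u'}$ and $\tau'_v\subseteq\tau'_{v'}$. Minimality of the pair at $(u',v')$ forces $(u,v)=(u',v')$. ∎

It follows that $\mathbf L_n>k$ if and only if two disjoint fringe subtrees of $\mathbf T_n$ form a pair in $\mathcal M_k$.

**Proposition 2.4.** *For $1\le k\le K$,*
$$\frac{\Lambda(k)-\Lambda(K)}{G_K}\le w(\mathcal M_{k,K})\le w(\mathcal M_k)\le\frac{\Lambda(k)}{G_k}.$$

*Proof.* Give a representation in Lemma 2.3 the weight $w(\gamma)w(\gamma')w(t)w(t')$, which equals the weight of the pair it represents.

By Lemma 2.1, the representations with $|t|\le K$ and $|\gamma|\le K$ have total weight $w(\mathcal M_{k,K})G_K$. They cover every matched pair with size in $(k,K]$. This proves the first inequality.

The representations with $|\gamma|\le k$ have total weight $w(\mathcal M_k)G_k$. They represent distinct matched pairs of size greater than $k$. This proves the last inequality. ∎

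## 3. The probability of equal profiles

We now estimate $\Lambda(k)$ and $G_k$. The results are collected in Corollary 3.4.

### 3.1. Squared Poisson distributions

For $x>0$, define a random integer $Y(x)$ and a number $\delta(x)$ by
$$\mathbb P(Y(x)=a)=\frac1{\varphi(x)}\Big(e^{-x}\frac{x^a}{a!}\Big)^2,\qquad \delta(x)=-\frac{x\varphi'(x)}{\varphi(x)}.$$
We set $Y(0)=0$ and $\delta(0)=0$.

**Lemma 3.1.**

1. *The function $\varphi$ is decreasing, and $\varphi(x)\sim(4\pi x)^{-1/2}$ as $x\to\infty$. The function $\delta$ is continuous and positive on $(0,\infty)$, with $\delta(x)\sim2x$ at $0$ and $\delta(x)\to1/2$ at infinity.*
2. *We have $\mathbb E[Y(x)]=x-\delta(x)/2$ and $\operatorname{Var}Y(x)\le Cx$.*
3. *As $x\to\infty$, uniformly in $a$,*
$$\mathbb P(Y(x)=a)=(\pi x)^{-1/2}\big(e^{-(a-x)^2/x}+o(1)\big).$$
4. *For $x\ge0$ and $|\theta|\le\pi$, we have $|\mathbb E[e^{i\theta Y(x)}]|\le Ce^{-cx\theta^2}$.*

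*Proof.* For complex $z$, expanding the exponential gives
$$\sum_{a\ge0}\frac{z^{2a}}{(a!)^2}=\frac1{2\pi}\int_{-\pi}^{\pi}e^{2z\cos u}\,du. \tag{6}$$
Thus $\varphi(x)=\frac1{2\pi}\int_{-\pi}^\pi e^{-2x(1-\cos u)}\,du$. In particular $\varphi'<0$, $\varphi(0)=1$ and $\varphi'(0)=-2$. Laplace's method gives $\varphi(x)\sim(4\pi x)^{-1/2}$ and $-\varphi'(x)\sim\varphi(x)/(2x)$. This proves (1).

Differentiating the series for $\varphi$ gives the mean in (2). A shift of the summation index gives $\mathbb E[Y(x)^2]=x^2$. The variance is therefore $x\delta(x)-\delta(x)^2/4\le Cx$.

Assertion (3) follows by squaring the local limit theorem for the Poisson distribution and using (1).

For (4), put $x'=x\cos(\theta/2)$. Taking $z=xe^{i\theta/2}$ in (6) yields
$$|\mathbb E[e^{i\theta Y(x)}]|\le e^{-2(x-x')}\,\varphi(x')/\varphi(x).$$
For $|\theta|\le\pi/2$, the ratio is bounded and $x-x'\ge cx\theta^2$. For $\pi/2\le|\theta|\le\pi$, the ratio is at most $C\sqrt{1+x}$ and $2(x-x')\ge x/2$. ∎

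### 3.2. Regularity of $H$

The product $\Phi$ is positive because $\varphi(x)\ge e^{-2x}$, and it is decreasing. Since $\delta(x)\le Cx$, its logarithm can be differentiated term by term, giving
$$D(x)=\sum_j\delta(p_jx).$$

**Lemma 3.2.** *As $x\to\infty$, we have $D(x)\to s/2$, $D(x)=O(x^{1/4})$, and*
$$H(x)\sim\frac{\Phi(x)}{x(1+D(x))},\qquad H(x+O(1))\sim H(x). \tag{7}$$
*If $s=\infty$, then for every real $y$,*
$$H\big(x+yx/D(x)\big)\sim e^{-y}H(x). \tag{8}$$

*Proof.* The limit of $D$ follows from Lemma 3.1(1). By the same lemma and Markov's inequality for $\xi^3$,
$$D(x)\le C\sum_j\min(p_jx,1)\le C\big(1+x^{1/4}+x\,\mathbb P(\xi>x^{1/4})\big)=O(x^{1/4}).$$

If $s<\infty$, then
$$\Phi(x)\sim x^{-s/2}\prod_{j:\,p_j>0}(4\pi p_j)^{-1/2}, \tag{9}$$
and the first part of (7) follows by integration.

Suppose that $s=\infty$. The function $\delta(x)(1+x)/x$ extends to a positive continuous function on $[0,\infty]$. Hence $\delta(x')\ge c\,\delta(x)$ for $x'\ge x$, and $\delta(ax)/\delta(x)\to1$ as $a\to1$, uniformly in $x>0$. Both properties pass to $D$ by summation.

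Put $x_y=x(1+y/D(x))$. For fixed $y$ we have $x_y/x\to1$, so
$$\frac{\Phi(x_y)}{\Phi(x)}=\exp\Big(-\int_x^{x_y}\frac{D(u)}u\,du\Big)\longrightarrow e^{-y}.$$
For $y\ge0$ and large $x$, this ratio is at most
$$(1+y/D(x))^{-cD(x)}\le(1+cy/2)^{-2}.$$
Dominated convergence now gives
$$H(x)=\frac{x}{D(x)}\int_0^\infty\frac{\Phi(x_y)}{x_y^2}\,dy\sim\frac{\Phi(x)}{xD(x)}.$$
This proves the first part of (7). Applying it at $x_y$ proves (8).

In all cases $-H'(x)/H(x)\sim(1+D(x))/x\to0$, which gives the second part of (7). ∎

### 3.3. Sums of squared multinomial probabilities

**Proposition 3.3.** *Let $a\in\{0,-1\}$. As $m\to\infty$ with $m+a\equiv0\pmod h$,*
$$\sum_{|r|=m,\ e(r)=a}M(r)^2\sim\frac{2h}{\sigma}\,\Phi(m).$$
*If $s\ge3$, then also $M(r)^2\le C\Phi(m)m^{-1/2}$ whenever $|r|=m\ge1$.*

*Proof.* Let $Y_j$ be independent variables distributed as $Y(mp_j)$. Almost surely only finitely many are non-zero, since $\sum_j\mathbb E[Y_j]\le m$. For $|r|=m$, the definitions give
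$$M(r)^2=\Big(\frac{m!\,e^m}{m^m}\Big)^2\,\Phi(m)\;\mathbb P(Y_j=r_j\text{ for all }j). \tag{10}$$
The first factor is asymptotic to $2\pi m$. If $s\ge3$, applying Lemma 3.1(3) to three fixed elements of the support bounds the probability by $Cm^{-3/2}$. This proves the second assertion.

For the first assertion, put $V=\sum_jY_j\,(1,j-1)\in\mathbb Z^2$. By (10), it suffices to show that
$$m\,\mathbb P\big(V=(m,a)\big)\longrightarrow\frac{h}{\pi\sigma}. \tag{11}$$

*Central limit theorem.* By Lemma 3.1,
$$|\mathbb E[V]-(m,0)|\le C\sum_j(1+j)\min(mp_j,1).$$
Splitting the sum at $j=\varepsilon m^{1/4}$ bounds it by
$$C(1+\varepsilon^2\sqrt m)+C\varepsilon^{-2}\sqrt m\;\mathbb E\big[\xi^3\mathbf 1_{\xi>\varepsilon m^{1/4}}\big].$$
Since $\varepsilon>0$ is arbitrary, $\mathbb E[V]=(m,0)+o(\sqrt m)$.

For fixed $j$, the variable $(Y_j-\mathbb E[Y_j])/\sqrt m$ converges to a centred Gaussian of variance $p_j/2$. The terms with $j>J$ in $(V-\mathbb E[V])/\sqrt m$ have total second moment at most $C\sum_{j>J}(1+j^2)p_j$. This tends to zero as $J\to\infty$, uniformly in $m$. Hence $(V-(m,a))/\sqrt m$ converges to a centred Gaussian vector with covariance matrix $\frac12\operatorname{diag}(1,\sigma^2)$.

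*Local estimate.* The vector $V$ belongs to the lattice
$$\mathcal L=\{(x,y)\in\mathbb Z^2:x+y\in h\mathbb Z\},$$
which has index $h$ and contains $(m,a)$. Choose a finite subset $F$ of the support that contains $0$ and has greatest common divisor $h$. The vectors $(1,j-1)$, $j\in F$, generate $\mathcal L$.

Let $\Omega$ be the Voronoi cell at the origin of the dual lattice $\{\theta:\langle\theta,\mathcal L\rangle\subseteq2\pi\mathbb Z\}$. Its area is $4\pi^2/h$, and Fourier inversion gives
$$\mathbb P\big(V=(m,a)\big)=\frac h{4\pi^2}\int_\Omega\mathbb E\big[e^{i\langle\theta,V-(m,a)\rangle}\big]\,d\theta.$$
The continuous function
$$\theta\longmapsto\sum_{j\in F}\operatorname{dist}\big(\theta_1+(j-1)\theta_2,\,2\pi\mathbb Z\big)^2$$
vanishes on $\Omega$ only at the origin, and is a positive definite quadratic form near it. It is therefore at least $c|\theta|^2$ on $\Omega$. By Lemma 3.1(4), the integrand has modulus at most $Ce^{-cm|\theta|^2}$.

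Substitute $\theta=v/\sqrt m$. By dominated convergence, the left-hand side of (11) tends to
$$\frac h{4\pi^2}\int_{\mathbb R^2}e^{-(v_1^2+\sigma^2v_2^2)/4}\,dv=\frac h{\pi\sigma}.$$
This proves (11). ∎

Put
$$\mu_k=\sup_{|r|>k}\mathbb P(r(\mathbf T)=r).$$

**Corollary 3.4.** *As $k\to\infty$, we have $\Lambda(k)\sim2H(k)/\sigma$. Moreover:*

1. *If $s\ge3$, then $G_\infty<\infty$, $H(k)=O(k^{-5/2})$ and $k\mu_k^2=o(H(k))$.*
2. *If $s=2$, then $G_k$ is asymptotic to a positive multiple of $\log k$, and*
$$\frac{H(k)}{\sigma G_k}\sim\frac1{4k^2\log k}.$$

*Proof.* Write $f(x)=\Phi(x)/x^2$. By (4) and Proposition 3.3, $q_m\sim(2h/\sigma)f(m)$ along $m\equiv1\pmod h$. For other $m$ we have $q_m=0$. Since $f$ decreases,
$$\Big|h\sum_{m>k,\ m\equiv1}f(m)-H(k)\Big|\le hf(k).$$
The right-hand side is $o(H(k))$ by Lemma 3.2. This proves the first assertion.

Similarly, $g_m\sim(2h/\sigma)\Phi(m)$ along multiples of $h$, and $g_m=0$ otherwise.

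If $s\ge3$, then $\Phi(x)=O(x^{-3/2})$, which gives the claims about $G_\infty$ and $H$. Proposition 3.3 and (4) give $\mu_k^2\le C\Phi(k)k^{-5/2}$. Thus, by Lemma 3.2,
$$\frac{k\mu_k^2}{H(k)}\le C\,\frac{1+D(k)}{\sqrt k}\longrightarrow0 .$$

If $s=2$, then $\Phi(x)\sim a_0/x$ for some $a_0>0$. Hence $G_k\sim(2a_0/\sigma)\log k$ and $H(k)\sim a_0/(2k^2)$. ∎

## 4. Poisson approximation for pairs of fringe subtrees

This section does not involve profiles. Its main result, Proposition 4.2, applies to general families of pairs of trees.

### 4.1. Fringe subtrees as blocks of a cyclic sequence

We use the cyclic representation of fringe subtrees employed by Janson [12]. Let $\mathbb P^*$ be the law of $(\xi_1,\dots,\xi_n)$ conditioned on $S_n=-1$, with indices read modulo $n$. By the cycle lemma, this sequence is a uniform cyclic shift of the code of a tree distributed as $\mathbf T_n$.

We identify vertices with positions. The fringe subtree at $i$ equals $t$ exactly when the code of $t$ starts at $i$.

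**Lemma 4.1.** *Let $n$ be large. Fix positions $i_1,\dots,i_\ell$ and trees $t_1,\dots,t_\ell$ of total size $m<n$. The $\mathbb P^*$-probability that the fringe subtrees at these positions are pairwise disjoint and equal to $t_1,\dots,t_\ell$ is at most*
$$C\sqrt{\frac n{n-m}}\;\prod_{a=1}^{\ell}w(t_a).$$

*Proof.* If the prescribed blocks overlap, the probability is zero. Otherwise it equals
$$\frac{\mathbb P(S_{n-m}=\ell-1)}{\mathbb P(S_n=-1)}\prod_aw(t_a),$$
and (3) gives the bound. ∎

### 4.2. The approximation

We recall the Chen–Stein bound of Arratia, Goldstein and Gordon [4, Theorem 1]. Let $(X_\alpha)$ be a finite family of indicators with means $\pi_\alpha$. For each $\alpha$, let $\mathcal N_\alpha$ be a set of indices containing $\alpha$. Then
$$\Big|\mathbb P\Big(\sum_\alpha X_\alpha=0\Big)-e^{-\sum_\alpha\pi_\alpha}\Big|\le B_1+B_2+B_3, \tag{12}$$
where
$$B_1=\sum_\alpha\sum_{\beta\in\mathcal N_\alpha}\pi_\alpha\pi_\beta,\qquad B_2=\sum_\alpha\sum_{\beta\in\mathcal N_\alpha\setminus\{\alpha\}}\mathbb E[X_\alpha X_\beta],$$
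$$B_3=\sum_\alpha\mathbb E\Big|\mathbb E\big[X_\alpha\mid X_\beta,\ \beta\notin\mathcal N_\alpha\big]-\pi_\alpha\Big|.$$

For a set $\mathcal E$ of ordered pairs of trees, define
$$\psi_{\mathcal E}(t)=\sum_{t':\,(t,t')\in\mathcal E}w(t'),\qquad \Psi_{\mathcal E}(t)=\sum_{u\in t}\psi_{\mathcal E}(t_u).$$
We say that $\mathcal E$ *occurs* in a tree if two disjoint fringe subtrees form a pair in $\mathcal E$.

**Proposition 4.2.** *Let $1\le K=o(n)$, and let $\mathcal E=\mathcal E_n$ be a symmetric set of ordered pairs of trees. Assume that:*

- *(a) $|t|=|t'|\le K$ for all $(t,t')\in\mathcal E$;*
- *(b) if $(t,t')$ and $(t_u,t'_v)$ both belong to $\mathcal E$, then $u$ and $v$ are the roots;*
- *(c) $w(\mathcal E)=O(n^{-2})$;*
- *(d) $\Psi_{\mathcal E}(t)=o(1/n)$, uniformly over the trees $t$ that appear in a pair of $\mathcal E$.*

*Then*
$$\mathbb P(\mathcal E\text{ does not occur in }\mathbf T_n)=\exp\big(-n^2w(\mathcal E)/2\big)+o(1).$$

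*Proof.* Choose integers $R$ with $K=o(R)$ and $R=o(n)$. By Lemma 4.1, the probability of an occurrence at two positions with cyclic distance less than $R$ is at most $CnR\,w(\mathcal E)=o(1)$. We may ignore these occurrences.

The indices in (12) are the unordered pairs $\alpha=\{i,j\}$ of positions at cyclic distance at least $R$. There are $(1+o(1))n^2/2$ of them. Let $X_\alpha$ indicate that the codes of a pair in $\mathcal E$ start at $i$ and $j$. Put
$$I_\alpha=[i,i+K)\cup[j,j+K),\qquad J_\alpha=[i,i+R)\cup[j,j+R).$$
The variable $X_\alpha$ depends only on the coordinates in $I_\alpha$. Take
$$\mathcal N_\alpha=\{\beta:I_\beta\cap J_\alpha\ne\varnothing\},$$
so that $|\mathcal N_\alpha|\le CnR$. We apply (12) under $\mathbb P^*$.

*The means and the term $B_3$.* Let $\mathcal F_\alpha$ be generated by the coordinates outside $J_\alpha$, and put $Z=\sum_{l\in J_\alpha}(\xi_l-1)$. Under $\mathbb P^*$, the outside coordinates determine $Z$. Given them, the inside coordinates are independent copies of $\xi$ conditioned on that value of $Z$. Also, by (3),
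$$\mathbb P^*(Z=z)=\mathbb P(Z=z)\,\frac{\mathbb P(S_{n-2R}=-1-z)}{\mathbb P(S_n=-1)}\le C\,\mathbb P(Z=z).$$
It follows that
$$\begin{aligned}
\mathbb E^*\big|\mathbb E^*[X_\alpha\mid\mathcal F_\alpha]-w(\mathcal E)\big|
&\le C\sum_z\big|\mathbb P(X_\alpha=1,Z=z)-w(\mathcal E)\mathbb P(Z=z)\big|\\
&\le C\sum_{(t,t')\in\mathcal E}w(t)w(t')\sum_z\big|\mathbb P(S_{2R-2|t|}-2=z)-\mathbb P(S_{2R}=z)\big|.
\end{aligned}$$
Since $|t|\equiv1\pmod h$, the two variables in the inner sum take values in the same residue class modulo $h$. Since $|t|\le K=o(R)$, their point probabilities differ by $o(R^{-1/2})$ uniformly, by (3). Both have second moment $O(R)$, so Chebyshev's inequality controls their tails. The inner sum therefore tends to zero uniformly in $t$.

Consequently $\pi_\alpha=(1+o(1))w(\mathcal E)$ uniformly in $\alpha$. The variables $X_\beta$ with $\beta\notin\mathcal N_\alpha$ are $\mathcal F_\alpha$-measurable, so conditional Jensen's inequality and (c) give $B_3=o(1)$.

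*The term $B_1$.* We have $B_1\le Cn^3R\,w(\mathcal E)^2=O(R/n)$.

*The term $B_2$.* Suppose that $X_\alpha=X_\beta=1$, where $\alpha\neq\beta$. By Lemma 4.1, configurations in which the four fringe subtrees are pairwise disjoint contribute at most $Cn^3R\,w(\mathcal E)^2=o(1)$.

Consider the remaining configurations. At the cost of a factor $2$, assume that the trees of $\alpha$ are no larger than those of $\beta$. Whenever a tree of $\alpha$ meets a tree of $\beta$, it is then contained in it. Write $\alpha=\{i,j\}$ and $\beta=\{i',j'\}$, with $i$ in the tree at $i'$.

The vertex $j$ is not in the tree at $i'$, because $i$ and $j$ have cyclic distance at least $R\ge K$. Nor is it in the tree at $j'$, because (b) would then give $\alpha=\beta$. Hence the trees at $i'$, $j'$ and $j$ are pairwise disjoint.

Choose these three positions, the tree $t$ at $i'$, its vertex $i$, and the two partner trees. Lemma 4.1 bounds the total contribution by
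$$Cn^3\sum_tw(t)\psi_{\mathcal E}(t)\Psi_{\mathcal E}(t).$$
Since $\sum_tw(t)\psi_{\mathcal E}(t)=w(\mathcal E)$, this is $o(1)$ by (c) and (d). The proposition follows from (12). ∎

## 5. Limit laws for the largest twins

### 5.1. Discarding trees with too many partners

Write
$$\lambda_n(k)=\frac{n^2H(k)}{\sigma G_k}.$$
In Sections 5.1 and 5.2 we fix a sequence $k=k_n$ such that
$$\lambda_n(k)\longrightarrow\lambda\in(0,\infty). \tag{13}$$
Then $k\to\infty$. Corollary 3.4 shows that $H(k)/G_k=o(k^{-2})$, so $k=o(n)$.

Fix an integer $A\ge2$ and put $K=Ak$. Let $\psi$ and $\Psi$ be the functions of Section 4.2 for the set $\mathcal M_{k,K}$. Thus $\psi(t)\le\mu_k$, and $\psi(t)=0$ unless $k<|t|\le K$. In these two subsections, constants may also depend on $A$ and $\lambda$.

The following lemma will supply condition (d) of Proposition 4.2.

**Lemma 5.1.** *There is a sequence $\varepsilon_n\to0$ such that*
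$$\sum_{t:\ n\Psi(t)>\varepsilon_n}w(t)\psi(t)=o(n^{-2}).$$

*Proof when $s\ge3$.* Decompose a tree at a marked vertex and use (5). This gives
$$\sum_tw(t)\psi(t)\Psi(t)\le\mu_k\sum_{|t|\le K}w(t)\sum_{u\in t}\psi(t_u)\le C\mu_k\sqrt K\;w(\mathcal M_{k,K}).$$
By (13), Proposition 2.4 and Corollary 3.4, we have $w(\mathcal M_{k,K})=O(n^{-2})$ and $n^2=O(1/H(k))$. Corollary 3.4(1) then gives $n\mu_k\sqrt K\to0$. Markov's inequality proves the claim with $\varepsilon_n=(n\mu_k\sqrt K)^{1/2}$. ∎

### 5.2. The case of full $h$-ary trees

Suppose now that $s=2$. The support is $\{0,h\}$, with $p_h=1/h$, and the size of a tree or context determines its profile. By (4), (13) and Corollary 3.4(2),
$$\mu_k\le Ck^{-3/2},\qquad n\le Ck\sqrt{\log k}. \tag{14}$$
These bounds are too weak for the preceding argument, so we must use minimality again.

A context whose hole has depth one is specified by one of $h$ positions for the hole and by $h-1$ trees. The weights of these contexts form a probability distribution. Under it, the size is distributed as
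$$\eta=1+|\mathbf T^{(1)}|+\dots+|\mathbf T^{(h-1)}|,$$
where the trees are independent copies of $\mathbf T$.

A context whose hole has depth $\ell$ is a composition of $\ell$ such contexts, and its weight is the product of their weights. Under this product distribution, the sizes of the contexts rooted at successive ancestors of the hole are
$$Z_i=\eta_1+\dots+\eta_i,\qquad 1\le i\le\ell,$$
where the $\eta_i$ are independent copies of $\eta$.

**Lemma 5.2.** *Let $\ell=\lfloor k^{1/4}\rfloor$. There are constants $c_0,c_1>0$ such that, for large $k$,*
$$\mathbb P\Big(\sum_{1\le i\le\ell,\ Z_i\le k}u_{Z_i}<c_0\log k\Big)\le k^{-c_1}.$$

*Proof.* Each $Z_i$ is a positive multiple of $h$. For every such multiple $m$ we have $u_m>0$, so (3) gives $u_m\ge c/\sqrt m$.

By (4), $\mathbb E[\min(\eta,x)]\le C\sqrt x$. Markov's inequality applied to the truncated increments yields
$$\mathbb P(Z_i>x)\le Ci/\sqrt x. \tag{15}$$
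In particular, $Z_\ell\le k$ except with probability $O(k^{-1/4})$.

Put $J=\lfloor\log_2\ell\rfloor$. For $0\le j<J$, let
$$W_j=\sum_{2^j\le i<2^{j+1}}\eta_i.$$
Given a constant $Q$, let $\rho_j$ be the least integer $\rho\ge0$ such that $W_j\le Q4^j2^\rho$. The variables $\rho_j$ are independent. By (15),
$$\mathbb P(\rho_j>a)\le CQ^{-1/2}2^{-a/2}\qquad(a=0,1,\dots).$$
Since $e^{1/4}<\sqrt2$, we can fix $Q$ so large that $\mathbb E[e^{\rho_j/4}]\le e^{1/16}$ for every $j$. Then
$$\mathbb P\Big(\sum_j\rho_j>J/2\Big)\le e^{-J/16}.$$

Suppose that $Z_\ell\le k$ and $\sum_j\rho_j\le J/2$. At least $J/2$ indices $j$ lie in none of the intervals $[j',j'+\rho_{j'})$. For such an index we have $\rho_{j'}\le j-j'$ for all $j'\le j$. Therefore
$$W_0+\dots+W_j\le Q\sum_{j'\le j}4^{j'}2^{j-j'}\le2Q4^j.$$
The terms with $2^j\le i<2^{j+1}$ thus contribute at least $c/\sqrt{2Q}$ to the sum in the statement. As $J$ is of order $\log k$, the lemma follows. ∎

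We also use the height bound of Addario-Berry, Devroye and Janson [1]. For a critical offspring distribution of finite positive variance, and for all admissible $m$ and all $x\ge0$,
$$\mathbb P(\operatorname{ht}(\mathbf T_m)\ge x)\le Ce^{-cx^2/m}. \tag{16}$$

*Proof of Lemma 5.1 when $s=2$.* Let $k<|t|\le K$. Call a vertex $v$ *large* if $|t_v|>k$, and let $N(t)$ count the large vertices. There are at most $A$ of them at each depth, so
$$N(t)\le A(\operatorname{ht}(t)+1).$$

*A deterministic bound.* For every large vertex $a$, we claim that
$$\sum_{v\in t_a:\ |t_a|-|t_v|\le k}\psi(t_v)\,u_{|t_a|-|t_v|}\le\mu_k. \tag{17}$$
The left-hand side sums $w(\gamma'[t'])$ over triples $(v,t',\gamma')$ with $(t_v,t')\in\mathcal M_{k,K}$ and $|\gamma'|=|t_a|-|t_v|\le k$. Each tree $\gamma'[t']$ has the profile of $t_a$. By the uniqueness in Lemma 2.3, different triples give different trees. This proves (17).

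For a large vertex $v$, let $\Gamma(v)$ be the sum of $u_{|t_a|-|t_v|}$ over the ancestors $a$ of $v$, including $v$, with $|t_a|-|t_v|\le k$. Summing (17) over $a$ gives
$$\sum_{v\text{ large}}\psi(t_v)\Gamma(v)\le\mu_kN(t).$$
Call a large vertex *bad* if $\Gamma(v)<c_0\log k$, and let $N'(t)$ count the bad vertices. Then
$$\Psi(t)\le\frac{\mu_kN(t)}{c_0\log k}+\mu_kN'(t).$$
By (14),
$$n\Psi(t)\le C\,\frac{N(t)}{\sqrt{k\log k}}+C\,N'(t)\sqrt{\frac{\log k}{k}}. \tag{18}$$

*Exceptional trees.* Let $\ell=\lfloor k^{1/4}\rfloor$, and let $N''(t)$ count the bad vertices of depth at least $\ell$. Then $N'(t)\le A\ell+N''(t)$.

A vertex $v$ counted by $N''(t)$ gives a decomposition $t=\gamma_0[\gamma_1[t_v]]$. Here $\gamma_1$ has its hole at depth $\ell$ and belongs to the exceptional event of Lemma 5.2. Hence, by (4) and (5),
$$\sum_{k<|t|\le K}w(t)N''(t)\le C\sqrt K\cdot k^{-c_1}\cdot\mathbb P(|\mathbf T|>k)\le Ck^{-c_1}.$$

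Call a tree with $k<|t|\le K$ *exceptional* if
$$N''(t)>k^{(1-c_1)/2}\qquad\text{or}\qquad\operatorname{ht}(t)>\sqrt k\,(\log k)^{1/4}.$$
By Markov's inequality, (4) and (16), the exceptional trees have total weight at most
$$Ck^{-1/2}\big(k^{-c_1/2}+e^{-c\sqrt{\log k}}\big)=o\Big(\frac1{\sqrt k\log k}\Big).$$
Since $n^2\psi(t)\le C\sqrt k\log k$, they contribute $o(n^{-2})$ to $\sum_tw(t)\psi(t)$.

For every other tree with $k<|t|\le K$, inequality (18) gives $n\Psi(t)\le C(\log k)^{-1/4}$. We take this bound as $\varepsilon_n$. ∎

### 5.3. The uniform approximation

*Proof of Theorem 1.2.* First let $k$ satisfy (13). Fix $A\ge2$, put $K=Ak$, and take $\varepsilon_n$ from Lemma 5.1. Define
$$\mathcal E=\big\{(t,t')\in\mathcal M_{k,K}:\ n\Psi(t)\le\varepsilon_n,\ n\Psi(t')\le\varepsilon_n\big\}.$$
By that lemma and symmetry, $w(\mathcal M_{k,K}\setminus\mathcal E)=o(n^{-2})$.

Since $\Phi$ decreases, a change of variables gives $H(K)\le H(k)/A$. By Corollary 3.4, we also have $G_K\sim G_k$ and $n^2\Lambda(k)/(2G_k)\to\lambda$. Proposition 2.4 therefore yields
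$$\lambda\Big(1-\frac1A\Big)-o(1)\le\frac{n^2}2w(\mathcal E)\le\frac{n^2}2w(\mathcal M_k)\le\lambda+o(1). \tag{19}$$

The set $\mathcal E$ satisfies the assumptions of Proposition 4.2. Condition (a) holds by definition, (b) by minimality, (c) by (19), and (d) because $\Psi_{\mathcal E}\le\Psi$. Thus
$$\limsup_{n\to\infty}\big|\mathbb P(\mathcal E\text{ does not occur in }\mathbf T_n)-e^{-\lambda}\big|\le\lambda/A. \tag{20}$$

It remains to bound the probability that $\mathcal M_k\setminus\mathcal E$ occurs. In the following estimates, $C$ does not depend on $A$ or $\lambda$.

For pairs of size $m$ with $n-2m\ge n/A$, Lemma 4.1 and (19) give the bound
$$C\sqrt A\;n^2w(\mathcal M_k\setminus\mathcal E)\le\frac{C\lambda}{\sqrt A}+o(1).$$
For the other possible sizes we have $1\le n-2m<n/A$, so $m\ge n/4$. By (4), $q_m\le\mathbb P(|\mathbf T|=m)^2\le Cn^{-3}$. Lemma 4.1 bounds their contribution by
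$$Cn^2\cdot n^{-3}\sum_{1\le j<n/A}\sqrt{\frac nj}\le\frac C{\sqrt A}.$$

Recall that $\mathbf L_n>k$ exactly when $\mathcal M_k$ occurs. Combining these bounds with (20) and letting $A\to\infty$, we obtain
$$\mathbb P(\mathbf L_n\le k)\longrightarrow e^{-\lambda}\qquad\text{whenever (13) holds}. \tag{21}$$

Finally, $\lambda_n(k)$ decreases to zero in $k$ and tends to infinity in $n$ for fixed $k$. The ratio $\lambda_n(k+1)/\lambda_n(k)$ does not depend on $n$ and tends to $1$, by (7) and Corollary 3.4. So every $\lambda\in(0,\infty)$ admits a sequence satisfying (13).

Both $\mathbb P(\mathbf L_n\le k)$ and $e^{-\lambda_n(k)}$ are non-decreasing in $k$. Apply (21) with $e^{-\lambda}=1/N,\dots,(N-1)/N$. Monotonicity bounds the upper limit of the supremum in the theorem by $1/N$, and $N$ is arbitrary. ∎

### 5.4. The three regimes

*Proof of Theorem 1.3.* By Theorem 1.2, it suffices to compute the limit of $\lambda_n(\lfloor x\rfloor)$ at the relevant thresholds $x$. Rounding has no effect, by (7).

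If $s=\infty$, then $b_n\to\infty$ and hence $D(b_n)\to\infty$. At $x=b_n(1+y/D(b_n))$, equations (2) and (8) give the limit $e^{-y}$.

If $3\le s<\infty$, then (7) and (9) give $\lambda_n(k)\sim\kappa n^2k^{-(s+2)/2}$. At $x=yn^{4/(s+2)}$, the limit is $\kappa y^{-(s+2)/2}$.

If $s=2$, then $\lambda_n(k)\sim n^2/(4k^2\log k)$ by Corollary 3.4. At $x=yn/\sqrt{\log n}$, the limit is $1/(4y^2)$. ∎

### 5.5. Cayley trees

*Proof of Theorem 1.1.* Take $p_j=e^{-1}/j!$. After labels and the order of children are forgotten, $\mathbf T_n$ has the same law as the uniform rooted Cayley tree [11]. We may therefore apply Theorem 1.3(1), and it remains to estimate $b_n$ and $D(b_n)$.

For large $x$, let $J$ be the largest integer with $xp_J\ge1$. Then $1\le xp_J<J+1$, so
$$\log x=J\log J-J+O(\log J). \tag{22}$$
We have $xp_j\ge J$ for $j<J$, and $\sum_{j>J}xp_j=O(1)$. Lemma 3.1(1) therefore gives $D(x)\sim J/2$.

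Moreover, $-\log\varphi(y)$ equals $\frac12\log y+O(1)$ for $y\ge1$, and is $O(y)$ for $y\le1$. Hence
$$\begin{aligned}
-\log\Phi(x)&=\frac12\sum_{j=0}^J\log\frac{J!}{j!}+O(J\log J)\\
&=\frac12\sum_{i=1}^Ji\log i+O(J\log J)\\
&=\frac{J^2}4\Big(\log J-\frac12\Big)+O(J\log J).
\end{aligned}$$
By (7) and (22), the same estimate holds for $-\log H(x)$.

Now take $x=b_n$. Equation (2) gives
$$J^2\Big(\log J-\frac12\Big)\big(1+O(1/J)\big)=8\log n. \tag{23}$$
It follows that $J^2\sim16\log n/\log\log n$. Consequently
$$D(b_n)\sim2\sqrt{\frac{\log n}{\log\log n}},\qquad 2\log J=\log\log n-\log\log\log n+\log16+o(1).$$
The first estimate and Theorem 1.3(1) give the Gumbel limit.

From (22) and (23),
$$(\log b_n)^2=8\log n\;\frac{(\log J-1)^2}{\log J-\frac12}\,\big(1+O(1/J)\big)=8\log n\,\Big(\log J-\frac32+o(1)\Big).$$
Substituting the estimate for $\log J$ gives the stated expansion.

Since $D(b_n)\to\infty$, we have $\mathbf L_n/b_n\to1$ in probability. Together with $\log b_n\sim2\sqrt{\log n\log\log n}$, this proves the conjectured limit. ∎
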